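# Soluble groups with no skew brace structure of nilpotent type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cedó and Okniński conjectured that every finite soluble group is the multiplicative group of a skew brace with nilpotent additive group. Equivalently, every finite soluble Galois extension should admit a nilpotent Hopf–Galois structure. We disprove this. For any two distinct primes $p,q$ we construct a counterexample of order $p^aq^b$, all of whose Sylow subgroups are involutive Yang–Baxter groups. We also show that the least Fitting length of a counterexample is three.

## 1. Introduction

All groups are finite. A group $G$ is the multiplicative group of a skew left brace with additive group $N$ if and only if $G$ embeds as a regular subgroup of the holomorph $\operatorname{Hol}(N)$ [11]. This is also the condition for a Galois extension with group $G$ to admit a Hopf–Galois structure of type $N$ [4, 10]. We call $G$ an *NYB group* if this holds for some nilpotent $N$, and an *IYB group* (involutive Yang–Baxter group) if it holds for some abelian $N$.

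Byott [6] proved that every NYB group is soluble. The converse would characterise soluble groups.

**Conjecture** (Cedó–Okniński [8, Conjecture 3.2]). *Every finite soluble group is an NYB group.*

### Previous results

Cedó and Okniński [8] proved the conjecture for groups with a Sylow tower, and for soluble groups whose Sylow subgroups have class at most two. Meng, Ballester-Bolinches and Jiménez-Seral [13] showed that the latter groups are even IYB.

For abelian $N$ there are negative results. Bachiller [1] found $p$-groups that are not IYB. Gong [9] found soluble non-IYB groups whose Sylow subgroups are IYB, answering a question of Rump. The least order of a soluble non-IYB group is $384$ [15]. The failure of the IYB property does not decide the conjecture: for instance, every $p$-group and every supersoluble group is NYB. To my knowledge, no soluble group was previously known not to be NYB.

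### New results

**Theorem A.** *Let $p$ be an odd prime and let $q\ne p$ be any prime. There is a soluble group $G$ of order $p^aq^b$ such that:*

1. *$G$ is not the multiplicative group of any skew brace whose additive group has a normal $p$-complement. In particular, $G$ is not NYB.*
2. *All Sylow subgroups of $G$ are IYB.*

So the conjecture fails for every set of two primes, and in particular for groups of odd order. Theorem A also strengthens the negative answer to Rump's question: IYB Sylow subgroups do not even guarantee a structure of nilpotent type.

**Theorem B.**

1. *A soluble group of $p$-length at most one for every prime $p$ is NYB. In particular, every group of Fitting length at most two is NYB.*
2. *If $p,q$ are primes with $q\mid p-1$, there is a group of order $p^aq^b$, of Fitting length three, $p$-length two and $q$-length one, that is not NYB.*

**Corollary C.** *There is a finite soluble Galois extension of $\mathbb Q$ that admits no nilpotent Hopf–Galois structure. It can be chosen of odd degree.*

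The corollary follows from Theorem A and Shafarevich's theorem that every finite soluble group is a Galois group over $\mathbb Q$ [14, Chapter IX].

### Method

We start from the key idea of Byott's paper [5]. For nilpotent $N$ one has $\operatorname{Hol}(N)=\prod_p\operatorname{Hol}(N_p)$, so regularity can be tested one prime at a time. Byott shows that, for nilpotent $G$, the Sylow $q$-subgroup of $G$ acts trivially on $N_p$ when $q\neq p$. For general $G$ this action need not be trivial, but its permutation type is still dictated by $G$. We choose $G$ so that this coprime action constrains the action of the Sylow $p$-subgroup.

More precisely, take a $p$-group $P$ with an elementary abelian normal subgroup $Z$. We build a group $G$ such that any structure of nilpotent type on $G$ yields a skew brace structure on $P$ with $Z$ in its socle (Proposition 4.1). We then choose the data so that this is impossible.

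Socle conditions of this kind appear as *sufficient* conditions for gluing skew braces in [2]. Our construction makes such a condition *necessary*. The final contradictions are explicit obstructions to lifting bijective cocycles, a viewpoint due to Ben David and Ginosar [3].

## 2. Affine actions

An action of a group $G$ on the underlying set of a group $N$ is *affine* if it is given by a homomorphism $G\to\operatorname{Hol}(N)$. This means that
$$g\cdot x=(g\cdot 1)\,\lambda_g(x)$$
for a homomorphism $\lambda:G\to\operatorname{Aut}(N)$. Then
$$g\cdot(xy)=(g\cdot x)\,\lambda_g(y). \tag{1}$$
Hence $G$ acts affinely on the quotient of $N$ by any $\lambda(G)$-invariant normal subgroup. An affine action on $N$ is also affine for the opposite group $N^{\rm op}$, because $a\lambda(x)=(a\lambda(x)a^{-1})a$.

A *central translation* is a map $x\mapsto cx$ with $c$ in the centre of $N$. The central translations form a normal subgroup of $\operatorname{Hol}(N)$.

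Write $|G|_p$ for the $p$-part of $|G|$. Call $G$ *$p$-affine* if it has a transitive affine action on some group of order $|G|_p$. The next lemma is the form of Byott's reduction that we need; compare [5, §2] and [6]. A local criterion for the IYB property is used in [15].

**Lemma 2.1.** *If $G$ acts regularly and affinely on a group with a normal $p$-complement, then $G$ is $p$-affine. Moreover, $G$ is NYB if and only if it is $p$-affine for every prime $p$.*

*Proof.* A normal $p$-complement is characteristic, so we may pass to the quotient by it. This proves the first assertion and the "only if" part of the second.

Conversely, suppose that $G$ acts transitively and affinely on a group $N_p$ of order $|G|_p$, for each $p$. Consider the diagonal action on the nilpotent group $N=\prod_pN_p$. It is affine. A point stabiliser has order prime to every $p$, so it is trivial. Since $|N|=|G|$, the action is regular. ∎

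*Proof of Theorem B(1).* If $G$ has $p$-length at most one, then $G/O_{p'}(G)$ has a normal Sylow $p$-subgroup $P$. By the Schur–Zassenhaus theorem this quotient is $P\rtimes Y$ for some $Y$. It acts transitively and affinely on $P$, with $P$ acting by left translation and $Y$ by conjugation. So $G$ is $p$-affine, and Lemma 2.1 applies.

If $F\trianglelefteq G$ and both $F$ and $G/F$ are nilpotent, then $G/O_{p'}(F)$ has a normal Sylow $p$-subgroup. Thus $G$ has $p$-length at most one for every $p$. ∎

We shall use the following standard facts; see [12, Chapter 8]. Let a group $L$ act by automorphisms on a $p$-group $N$.

* $N$ has an $L$-invariant central series whose factors are irreducible $\mathbb F_pL$-modules. Every normal $p$-subgroup of $L$ acts trivially on these factors.
* If $H\le L$ has order prime to $p$, then $N=[N,H]\,C_N(H)$ and $[N,H,H]=[N,H]$. Also, $|C_N(H)|$ is the product of the orders of the $H$-fixed subspaces of the factors of such a series.

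## 3. The construction

From now on $p$ is an odd prime and $q\ne p$ is a prime.

**Lemma 3.1.** *There are an IYB $q$-group $H$, an $\mathbb F_pH$-module $W$, and an $H$-invariant bilinear form $\theta:W\times W\to\mathbb F_p$ such that:*

1. *$W=W_1\oplus\dots\oplus W_m$, where the $W_j$ are nontrivial, irreducible and pairwise non-isomorphic;*
2. *$\theta$ is not symmetric;*
3. *if $q\mid p-1$, then $\operatorname{End}_H(W_j)=\mathbb F_p$ for all $j$.*

*Proof.* For $q=2$, take $H=Q_8\le \mathrm{SL}_2(p)$, the absolutely irreducible module $W=\mathbb F_p^2$, and $\theta=\det$. The maps $x\mapsto x+2$ and $x\mapsto 3x+1$ generate a regular copy of $Q_8$ in $\operatorname{Hol}(\mathbb Z/8)$, so $H$ is IYB.

For odd $q$, take $H=\langle h\rangle$ of order $q$, and let $W$ be the augmentation ideal of $\mathbb F_pH$. The algebra $\mathbb F_pH$ is commutative and semisimple, and it is split if $q\mid p-1$. This gives (1) and (3). The standard symmetric form $\langle\ ,\ \rangle$ on $\mathbb F_pH$ is nondegenerate on $W$. Put $\theta(v,w)=\langle v,hw\rangle$. Then $\theta(w,v)=\langle v,h^{-1}w\rangle$. Since $h$ and $h^{-1}$ act differently on $W$, we get (2). ∎

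Fix such $H,W,\theta$. A *datum* $(P,Z,D,X)$ consists of:

* a $p$-group $P$ with an elementary abelian normal subgroup $Z$;
* a $q$-group $D$, possibly trivial, acting on $P$ by automorphisms and preserving $Z$;
* a generating set $X\subseteq Z\setminus\{1\}$ of $Z$ that is invariant under conjugation by $K=P\rtimes D$.

Given a datum, put
$$B=H^X,\qquad J=B\rtimes K,\qquad V=W^X,$$
where $K$ permutes the coordinates through its conjugation action on $X$. The group $J$ acts linearly on $V$ by
$$(hv)_z=h_zv_z,\qquad (kv)_{kzk^{-1}}=v_z\qquad(h\in B,\ k\in K,\ z\in X).$$
Since $Z$ acts trivially on $X$, it centralises $B$, is normal in $J$, and acts trivially on $V$. Define
$$\beta:V\times V\to Z,\qquad \beta(v,w)=\prod_{z\in X}z^{\theta(v_z,w_z)}.$$
This map is bilinear, and $\beta(gv,gw)=g\beta(v,w)g^{-1}$ for all $g\in J$.

Let $G=G(P,Z,D,X)$ be the set $V\times J$ with multiplication
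$$(v,g)(w,h)=\bigl(v+gw,\ \beta(v,gw)\,gh\bigr). \tag{2}$$
Both bracketings of $(u,f)(v,g)(w,h)$ give
$$\bigl(u+fv+fgw,\ \beta(u,fv)\,\beta(u,fgw)\,\beta(fv,fgw)\,fgh\bigr).$$
The element $(0,1)$ is an identity and every element has a right inverse, so $G$ is a group. We identify $J$ with the subgroup $\{0\}\times J$. For $g\in J$ we then have
$$g(v,h)g^{-1}=(gv,ghg^{-1}).$$

The map $(v,g)\mapsto gZ$ is a homomorphism of $G$ onto $B\rtimes(K/Z)$, and its kernel is a $p$-group. Hence $G$ is a soluble $\{p,q\}$-group. The subgroups
$$\widehat P=\{(v,g):v\in V,\ g\in P\},\qquad Q=B\rtimes D$$
are a Sylow $p$-subgroup and a Sylow $q$-subgroup of $G$.

## 4. Rigidity

**Proposition 4.1.** *Let $(P,Z,D,X)$ be a datum satisfying at least one of the following conditions:*

* **(a)** *$q\mid p-1$;*
* **(b)** *every element of $X$ is $K$-conjugate to an element $z$ with $C_P(C_D(z))\le Z$.*

*If $G(P,Z,D,X)$ is $p$-affine, then $K=P\rtimes D$ has an affine action on a group $C$ in which $P$ acts regularly, $D$ fixes the identity, and $Z$ acts by central translations.*

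*Proof.* Let $G=G(P,Z,D,X)$ act transitively and affinely on a group $N$ of order $|G|_p$. The point stabilisers are the Sylow $q$-subgroups of $G$. After conjugating the action by a translation of $N$, we may assume that $Q$ is the stabiliser of $1$. Then $Q$ acts on $N$ by automorphisms, and $\widehat P$ acts regularly.

**Step 1: the group $C$.** For $h\in B$ and $(v,g)\in\widehat P$ we have $h(v,g)=(hv,g)(g^{-1}hg)$, and $g^{-1}hg\in B$ fixes $1$. Therefore
$$h\cdot\bigl((v,g)\cdot1\bigr)=(hv,g)\cdot 1. \tag{3}$$
Since $B$ fixes no nonzero vector of $V$, it follows that
$$C:=C_N(B)=P\cdot1=K\cdot 1 .$$
So the orbit $K\cdot1$ is a subgroup of $N$. The group $K$ acts affinely on it, with $P$ regular and $D$ fixing $1$.

The elements of $K$ that act on $C$ by central translations form a normal subgroup. It therefore suffices to show that this subgroup contains one element from each $K$-conjugacy class in $X$. Fix such an element $z$, chosen as in (b) if we are assuming (b).

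**Step 2: subgroups attached to $z$.** Identify $H$ and $W$ with the $z$-coordinates of $B$ and $V$. By (3),
$$|N:C_N(H)|=|W|. \tag{4}$$
Put $D_0=C_D(z)$ and $E=\{(w,a):w\in W,\ a\in Z\}$. Then $E$ is a $p$-group, $Z$ is central in $E$, and $E/Z\cong W$. The commutator of $(w,1)$ and $(w',1)$ is $z^{\theta(w,w')-\theta(w',w)}$. Since $\theta$ is not symmetric, $E'=\langle z\rangle$. The groups $H$ and $D_0$ commute and normalise $E$. So $L=EHD_0$ is a subgroup of $G$ in which $E$ is normal.

Let $E_j$ be the preimage of $W_j$ in $E$, and put $U_j=[E_j,H]$. Then $U_jZ=E_j$ and $[U_j,H]=U_j$. We record three properties.

(i) *The group $\langle U_1,\dots,U_m\rangle$ contains $z$.* Together with the central subgroup $Z$ it generates $E$, so it contains $E'$.

(ii) *The group $ZD_0$ centralises $U_j$.* It centralises every $(w,1)$ with $w\in W$, and $U_j$ is generated by elements of the form $(w,1)^{-1}(hw,1)$.

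(iii) *Every $H$-equivariant homomorphism from $U_j$ to an $\mathbb F_pH$-module factors through $U_j/(U_j\cap Z)\cong W_j$.* Its image $Y$ satisfies $[Y,H]=Y$, so $Y$ has no nonzero fixed vector, whereas $H$ centralises $Z$.

**Step 3: the first level at which $U_j$ moves a point.** Choose a $\lambda(L)$-invariant central series
$$N=N_0>N_1>\dots>N_r=1$$
whose factors $M_i=N_i/N_{i+1}$ are irreducible $\mathbb F_pL$-modules. We write the factors additively. The group $\lambda(E)$ acts trivially on each of them.

Let $U=U_j$ and $x\in C$. Since $U$ is a nontrivial $p$-group, it does not fix $x$. Let $i<r$ be the largest index such that $U$ fixes the coset $xN_i$, and define
$$d_x:U\to M_i,\qquad d_x(u)=x^{-1}(u\cdot x)N_{i+1}.$$
By (1), $d_x(uu')=d_x(u)+\lambda_u(d_x(u'))=d_x(u)+d_x(u')$. As $H$ fixes $x$, the homomorphism $d_x$ is $H$-equivariant. It is nonzero by the choice of $i$. By (iii), $W_j$ is isomorphic to an $H$-submodule of $M_i$.

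Thus each of $W_1,\dots,W_m$ occurs in the semisimple $H$-module $\bigoplus_iM_i$. By (4) and coprime action, the product of the orders of the nontrivial irreducible summands of this module is $|W|=\prod_j|W_j|$. Since the $W_j$ are pairwise non-isomorphic, **each $W_j$ occurs exactly once**.

Fix $j$. It follows that the index $i$ does not depend on $x\in C$. Moreover, every $d_x$ has the same image $M$, namely the unique $H$-submodule of $M_i$ isomorphic to $W_j$.

The same reasoning applies to the action of $L$ on $N$ through $\lambda$, in which $H$ still fixes $C$ pointwise. If $\lambda(U)$ moves $x\in C$, then the first level at which it does so contains $W_j$, and so it is again level $i$. Hence for every $x\in C$ the formula
$$f_x(u)=x^{-1}\lambda_u(x)N_{i+1}$$
defines an $H$-equivariant homomorphism $f_x:U\to M$, and
$$f_x=0\iff\lambda(U)\text{ fixes }x. \tag{5}$$
Since $M_i$ is central in $N/N_{i+1}$ and $u\cdot x=(u\cdot1)\lambda_u(x)$, we have
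$$d_x=d_1+f_x,\qquad f_{xy}=f_x+f_y\qquad(x,y\in C). \tag{6}$$
In particular, $f:x\mapsto f_x$ is a homomorphism $C\to\operatorname{Hom}_H(U,M)$.

**Step 4: $f=0$.** Assume (a). By (iii) and Lemma 3.1(3), the group $\operatorname{Hom}_H(U,M)$ has order $p$. No $d_x$ is zero, so by (6) the image of $f$ does not contain $-d_1$. Thus $f$ is not surjective, and so $f=0$.

Now assume (b). Let $g\in ZD_0$. By (ii), $u\cdot(g\cdot x)=g\cdot(u\cdot x)$ for $u\in U$. So (1) gives
$$d_{g\cdot x}=\lambda_g\circ d_x\qquad(x\in C). \tag{7}$$
If $g\in Z$, then $\lambda_g$ is trivial on $M_i$, so $d_{g\cdot1}=d_1$. Hence $f$ vanishes on $Z\cdot1$.

If $g\in D_0$, then (7) with $x=1$ shows that $\lambda_g$ is trivial on $M=d_1(U)$. Then (6) and (7) give $f_{\lambda_g(x)}=f_x$ for all $x\in C$. Hence $f$ vanishes on $[C,D_0]$.

The bijection $P\to C$, $g\mapsto g\cdot1$, is $D$-equivariant. So (b) gives
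$$C_C(D_0)=C_P(D_0)\cdot1\subseteq Z\cdot1.$$
Since $C=[C,D_0]\,C_C(D_0)$, we again obtain $f=0$.

**Step 5: conclusion.** By (5), every $\lambda(U_j)$ fixes $C$ pointwise. By (i), so does $\lambda_z$. Thus
$$z\cdot x=(z\cdot1)\,x\qquad(x\in C).$$
The same permutation action of $G$ is affine for $N^{\rm op}$, with the same stabiliser $Q$ and the same subset $C$. Applying what we have just proved to $N^{\rm op}$ gives
$$z\cdot x=x\,(z\cdot1)\qquad(x\in C).$$
So $z\cdot1$ is central in $C$, and $z$ acts on $C$ by a central translation. ∎

### Conventions for Sections 5 and 6

Suppose that $K$ acts on $C$ as in the conclusion of Proposition 4.1. We write $C$ additively, although **it need not be abelian**. We identify $Z$ with a central subgroup of $C$ by $z\mapsto z\cdot0$. The following facts are immediate.

* $\lambda$ is trivial on $Z$, so it factors through $K/Z$.
* For $k\in K$, the restriction of $\lambda_k$ to $Z$ is conjugation by $k$. This follows from (1).
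* $T=P/Z$ acts regularly and affinely on $\overline C=C/Z$, because the $Z$-orbits on $C$ are the cosets of $Z$.

## 5. Proof of Theorem A

### The datum

Let $\mu$ be the group of $q$-th roots of unity in $\overline{\mathbb F}_p$, and let $F=\mathbb F_p(\mu)$. For $\alpha,\gamma,z_1,z_2,z_3\in F$ define affine maps of $F^5$ by
$$
\begin{aligned}
s(\alpha):\ y&\mapsto\bigl(y_1+\alpha,\ \ y_2+\alpha y_1+\tfrac12\alpha^2,\ \ y_3,\ \ y_4+\alpha y_3,\ \ y_5\bigr),\\
t(\gamma):\ y&\mapsto\bigl(y_1,\ \ y_2+\gamma,\ \ y_3+\gamma y_1,\ \ y_4+\gamma y_2+\tfrac12\gamma^2,\ \ y_5+\gamma y_3+\tfrac12\gamma^2y_1\bigr),\\
n(z_1,z_2,z_3):\ y&\mapsto y+(0,0,z_1,z_2,z_3).
\end{aligned}
$$
Direct substitution shows that $s$, $t$ and $n$ are homomorphisms from the additive groups $F$, $F$ and $F^3$, and that
$$
\begin{aligned}
s(\alpha)\,n(z_1,z_2,z_3)\,s(\alpha)^{-1}&=n(z_1,\ z_2+\alpha z_1,\ z_3),\\
t(\gamma)\,n(z_1,z_2,z_3)\,t(\gamma)^{-1}&=n(z_1,\ z_2,\ z_3+\gamma z_1),\\
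t(\gamma)\,s(\alpha)&=n\bigl(\alpha\gamma,\ \tfrac12\alpha^2\gamma,\ \tfrac12\alpha\gamma^2\bigr)\,s(\alpha)\,t(\gamma).
\end{aligned}\tag{8}
$$
Let $P$ be the group generated by these maps, and let $Z=n(F^3)$. By (8), every element of $P$ has the form $n(z_1,z_2,z_3)s(\alpha)t(\gamma)$. This element sends $0$ to
$$\bigl(\alpha,\ \gamma+\tfrac12\alpha^2,\ z_1,\ z_2+\tfrac12\gamma^2,\ z_3\bigr).$$
So the expression is unique and $P$ acts regularly on $F^5$. It also follows that (8), together with the additivity of $s,t,n$, is a presentation of $P$.

Let $D=\mu\times\mu$. For $(\xi,\eta)\in D$, the substitution
$$s(\alpha)\mapsto s(\xi\alpha),\qquad t(\gamma)\mapsto t(\eta\gamma),\qquad n(z_1,z_2,z_3)\mapsto n(\xi\eta z_1,\ \xi^2\eta z_2,\ \xi\eta^2z_3)$$
preserves the relations. This defines an action of $D$ on $P$. Finally put
$$X=\{n(z_1,z_2,z_3):z_1\ne0\}.$$
This set generates $Z$ and is invariant under $K=P\rtimes D$. Let $G=G(P,Z,D,X)$.

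By (8), each element of $X$ is $P$-conjugate to some $z=n(z_1,0,0)$. For such $z$ we have $C_D(z)=\{(\xi,\xi^{-1}):\xi\in\mu\}$, and this group fixes no nontrivial element of $P/Z$. So condition (b) of Proposition 4.1 holds.

### The Sylow subgroups of $G$ are IYB

Identify $Z$ with the subgroup $0\oplus0\oplus F^3$ of $F^5$. Transport the left regular action of $\widehat P$ along the bijection
$$\widehat P\to V\oplus F^5,\qquad (w,h)\mapsto(w,h(0)).$$
By (2), the resulting action is
$$(v,g)\cdot(w,y)=\bigl(v+gw,\ \beta(v,gw)+g(y)\bigr).$$
It is affine on the abelian group $V\oplus F^5$, because $\beta$ is bilinear and $g$ is affine on $F^5$. Hence $\widehat P$ is IYB.

For $Q$ we use the usual wreath product argument (cf. [7]). Let $H$ act regularly and affinely on an abelian group $A$. Then $Q=H^X\rtimes D$ acts regularly and affinely on the abelian group $A^X\times D$. Here $H^X$ acts coordinatewise on $A^X$, while $D$ permutes the coordinates of $A^X$ and translates the factor $D$. This proves Theorem A(2).

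### The group $G$ is not $p$-affine

Suppose that it is. Let $C$ be given by Proposition 4.1, with the conventions above.

**Claim.** *$\lambda(P)$ acts trivially on $\overline C$.*

We have $T=T_1\times T_2$, where $T_1$ and $T_2$ are the images of $s(F)$ and $t(F)$. Write $D=D_1\times D_2$ for the two factors $\mu$. The group $D_i$ acts irreducibly and nontrivially on $T_i$ over $\mathbb F_p$, and it acts trivially on the other factor of $T$.

Take a $\lambda(K)$-invariant central series $\overline C=\overline C_0>\overline C_1>\cdots$ with irreducible factors. The group $\lambda(P)$ is trivial on the factors, so they are irreducible $D$-modules. Put
$$T^{(l)}=\{g\in T:g\cdot0\in\overline C_l\}.$$
This is a $D$-invariant subgroup of $T$, and $g\mapsto g\cdot 0$ induces a $D$-isomorphism $T^{(l)}/T^{(l+1)}\to\overline C_l/\overline C_{l+1}$. By the Jordan–Hölder theorem the series has the form $\overline C>M>0$, where
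$$M\cong T_i,\qquad \overline C/M\cong T_j,\qquad\{i,j\}=\{1,2\}.$$

The map
$$\varphi:T\times\overline C/M\to M,\qquad \varphi(g,x+M)=-x+\lambda_g(x),$$
is well defined, biadditive and $D$-equivariant. The group $D_i$ is trivial on $T_j$ and on $\overline C/M$, and it has no nonzero fixed point on $M$. So $\varphi$ vanishes on $T_j\times\overline C/M$. The group $D_j$ is trivial on $T_i$ and on $M$, and $[\overline C/M,D_j]=\overline C/M$. So $\varphi$ vanishes on $T_i\times\overline C/M$. Thus $\varphi=0$, which proves the claim.

Now put $s=s(1)$, $t=t(1)$, $\sigma=\lambda_s$ and $\tau=\lambda_t$. The automorphisms $\sigma$ and $\tau$ commute, because $T$ is abelian. Writing elements of $Z$ as triples, (8) gives
$$(\sigma-1)(z_1,z_2,z_3)=(0,z_1,0),\qquad(\tau-1)(z_1,z_2,z_3)=(0,0,z_1). \tag{9}$$

By the claim, for each $x\in C$ there are $u_x,v_x\in Z$ with $\sigma(x)=x+u_x$ and $\tau(x)=x+v_x$. The equation $\sigma\tau(x)=\tau\sigma(x)$ says that
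$$(\sigma-1)v_x=(\tau-1)u_x.$$
By (9), both $u_x$ and $v_x$ have first coordinate $0$.

Let $a=s\cdot0$ and $b=t\cdot0$ in $C$. Applying the relation $ts=n(1,\frac12,\frac12)\,st$ to $0\in C$ gives
$$b+a+v_a=(1,\tfrac12,\tfrac12)+a+b+u_b.$$
Since $Z$ is central in $C$, the commutator $e=b+a-b-a$ equals $(1,\frac12,\frac12)+u_b-v_a$. So $e$ lies in $Z$ and has first coordinate $1$. By (9), $\sigma(e)\ne e$.

On the other hand, $\sigma$ changes $a$ and $b$ only by central elements, so it fixes their commutator $e$. This is a contradiction.

Hence $G$ is not $p$-affine, and Lemma 2.1 gives Theorem A(1). ∎

## 6. Proof of Theorem B(2)

To lower the Fitting length we need a datum with $D=1$. We use the standard Magnus description of an extension by a relation module.

Let $T=C_p\times C_p$ and $\Lambda=\mathbb F_pT$. Let $I$ be the augmentation ideal of $\Lambda$, and let $\Omega$ be a free $\Lambda$-module of rank two. Choose a surjective $\Lambda$-homomorphism $\partial:\Omega\to I$, and put
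$$P=\{(m,g)\in\Omega\rtimes T:\ \partial m=g-1\},\qquad Z=\ker\partial.$$
Then $P$ is a subgroup of $\Omega\rtimes T$, and $Z$ is an elementary abelian normal subgroup with $P/Z\cong T$. Conjugation by $(m,g)$ acts on $Z$ as multiplication by $g$.

**Lemma 6.1.** *For odd $p$, the group $P$ has no regular affine action in which $Z$ acts by central translations.*

*Proof.* Suppose that $P$ acts in this way on $C$, and use the conventions at the end of Section 4.

The $p$-group $\lambda(P)$ fixes an element of order $p$ in $\overline C$. Let $b\in C$ be a preimage of this element. Write $b=\tilde t\cdot0$ with $\tilde t=(m_t,t)\in P$; then $t\ne1$. Choose $(m_s,s)\in P$ with $T=\langle s,t\rangle$. Put $x=s-1$ and $y=t-1$, so that
$$\Lambda=\mathbb F_p[x,y]/(x^p,y^p),\qquad I=(x,y).$$
The map $\partial$ induces an isomorphism $\Omega/I\Omega\to I/I^2$, and $\partial m_s=x$, $\partial m_t=y$. By Nakayama's lemma, $m_s,m_t$ is a $\Lambda$-basis of $\Omega$.

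An element $\alpha m_s+\gamma m_t$ lies in $Z$ exactly when $\alpha x+\gamma y=0$. Since $p\ge3$, the monomials of degree at most two are linearly independent in $\Lambda$. Comparing terms of degrees one and two gives
$$Z\subseteq\mathbb F_p\,\kappa+I^2\Omega,\qquad\text{where }\kappa=xm_t-ym_s. \tag{10}$$

By the choice of $b$, we have $\lambda_s(b)=b+c$ and $\lambda_t(b)=b+d$ for some $c,d\in Z$. Since $\lambda_s$ and $\lambda_t$ commute,
$$xd=yc.$$
By (10), $c\equiv c_0\kappa$ and $d\equiv d_0\kappa$ modulo $I^2\Omega$, with $c_0,d_0\in\mathbb F_p$. Comparing coefficients of $m_t$ in $xd=yc$ gives $d_0x^2\equiv c_0xy\pmod{I^3}$. Hence $c_0=d_0=0$, and in particular
$$d\in I^2\Omega. \tag{11}$$

We now compute $\tilde t^{\,p}\in Z$ in two ways. In $\Omega\rtimes T$ it equals
$$(1+t+\dots+t^{p-1})m_t=y^{p-1}m_t.$$
In $C$ we have $\lambda_t^i(b)=b+(1+t+\dots+t^{i-1})d$, and therefore
$$\tilde t^{\,p}\cdot0=b+\lambda_t(b)+\dots+\lambda_t^{p-1}(b)=pb+y^{p-2}d.$$
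Here we used that $Z$ is central, together with the polynomial identity $\sum_{i=0}^{p-1}\frac{t^i-1}{t-1}=(t-1)^{p-2}$ over $\mathbb F_p$. Thus
$$y^{p-1}m_t=pb+y^{p-2}d. \tag{12}$$

The element $pb$ lies in $Z$. It is fixed by $\lambda_s$, because $p(b+c)=pb$. So multiplying (12) by $x$ and using (11) gives
$$xy^{p-1}m_t=xy^{p-2}d\in I^{p+1}\Omega.$$
This is impossible, since $xy^{p-1}$ is a nonzero monomial of degree $p$ in $\Lambda$. ∎

Now let $q\mid p-1$, so that $p$ is odd. Put $G=G(P,Z,1,X)$, where $X$ is the set of all non-identity elements of $Z$. Condition (a) of Proposition 4.1 holds. By that proposition and Lemma 6.1, $G$ is not $p$-affine. By Lemma 2.1, it is not NYB.

By Section 3, $G$ is an extension of a $p$-group by $H^X\rtimes T$. So it has a normal series whose factors are a $p$-group, a $q$-group and a $p$-group. Hence its $q$-length is one, its $p$-length is at most two, and its Fitting length is at most three. By Theorem B(1), the last two bounds are equalities. ∎
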